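\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\aut}{\mathcal{B}}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\idl}{\mathfrak{J}}
\newcommand{\score}[2]{\langle #1,#2\rangle}

\title{Inclusion in unambiguous co-B\"uchi automata\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that universality, inclusion and equivalence are decidable in
  polynomial time for unambiguous co-B\"uchi automata on infinite words, and
  in particular for unambiguous weak automata.
  More generally, the inclusion of an $\omega$-context-free language in the
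  language of a $k$-ambiguous co-B\"uchi automaton is decidable in polynomial
  time for each fixed $k$.
  Counting runs turns rejection of an ultimately periodic word into a linear
  condition on its prefix.
  A chain of ideals in an algebra of transition matrices then provides a short
  list of periods, one of which occurs in a counterexample if there is any.
  The known polynomial bounds for finite words and for safety and reachability
  conditions are special cases.
\end{abstract}

\tableofcontents

\section{Introduction}

Checking a system against a specification given by an automaton is a problem of
language inclusion.
This problem is easy when the specification is deterministic and
PSPACE-complete when it is not~\cite{svw87}.
Unambiguous automata, which have at most one accepting run on each word, lie
between the two.
They can be exponentially smaller than deterministic automata, and yet Stearns
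and Hunt~\cite{sh85} proved that on finite words their inclusion problem is
solvable in polynomial time, even if a fixed number $k$ of accepting runs is
allowed.
The reason is that words can be counted by counting runs, and runs are counted
by linear algebra.

Much less is known on infinite words, where most specifications live.
Polynomial algorithms have been found for strongly unambiguous
automata~\cite{bl10} and for unambiguous automata with safety or reachability
conditions~\cite{il12}, and extending them to stronger acceptance conditions is
a standing open problem~\cite{il12,col15}.
To our knowledge, the best published upper bound is the generic PSPACE bound
already for unambiguous weak automata, which are the next class after safety
and reachability.

This paper solves the problem for weak automata and for the larger class of
co-B\"uchi automata, in which a run is accepting if it eventually uses only
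transitions marked as safe.
We obtain the full analogue of the theorem of Stearns and Hunt: inclusion in a
$k$-ambiguous co-B\"uchi automaton is decidable in polynomial time for each
fixed $k$.
The left-hand side may be any nondeterministic B\"uchi automaton, and even a
pushdown automaton.

It is not enough to count runs on a typical word.
For instance, almost every infinite word over $\{a,b\}$ contains the factor
$aa$, and the exceptions are only seen by restricting to the words that avoid
it.
Inside that smaller set there may be further exceptions, and so on, so that an
automaton can have exponentially many kinds of limit behaviour.
A counterexample can always be taken of the form $xy^\omega$, and for a given
period $y$ the prefix $x$ is found by linear algebra, as on finite words.
The whole difficulty is to find the period.
We show that polynomially many periods suffice.
Each of them is as destructive as possible among the periods that are not yet
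accounted for, where ``accounted for'' refers to the linear span of transition
matrices and not to the matrices themselves.
This is why the list is short.

\paragraph{Outline.}

Section~\ref{sec-matrices} introduces co-B\"uchi automata and the matrices that
count their paths, and describes the idempotents among these matrices.

In section~\ref{sec-tests}, a pair of a prefix and a period is given a
numerical score, from which we get a linear test for rejection.
We also prove the one property of the co-B\"uchi condition on which everything
depends, which transfers acceptance from one period to another.

In section~\ref{sec-complete}, we define complete sequences of periods and
prove that a complete sequence detects every failure of inclusion.
Section~\ref{sec-algorithm} computes such a sequence and derives the main
result, theorem~\ref{thm-main}.

Section~\ref{sec-classes} specializes the result to the usual classes of
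automata and gives two lower bounds under the exponential time hypothesis.
The exponent must grow linearly with $k$.
Moreover, comparing the numbers of accepting runs of two co-B\"uchi automata
takes superpolynomial time, whereas on finite words it is the easy problem to
which inclusion is reduced.

\paragraph{Future and related works.}

We do not settle the case of general unambiguous B\"uchi automata.
Our argument fails for them at a precise point, which is indicated after
proposition~\ref{prop-transfer}.
We also leave open whether the counterexamples, which we produce in compressed
form, can always be chosen of polynomial length.

The closest earlier result is that of Isaak and L\"oding~\cite{il12} on safety
and reachability conditions.
The result of Bousquet and L\"oding~\cite{bl10} is incomparable with ours, since
it allows the B\"uchi condition but requires a stronger form of unambiguity.
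Baier, Kiefer, Klein, M\"uller and Worrell~\cite{bkkmw23} compute in polynomial
time the probability of the language of an unambiguous B\"uchi automaton under
a Markov chain, which decides inclusion up to a set of measure zero.
Matrix semigroups were brought to that question by Kiefer and
Widdershoven~\cite{kw19}.
Clemente~\cite{cle20} studies inclusion problems between grammars and
unambiguous automata on finite words.

Several of our ingredients are classical.
The computation of spanning sets of words goes back to
Sch\"utzenberger~\cite{sch61} and Tzeng~\cite{tze92}.
Testing a bounded number of runs with a polynomial that vanishes on
$1,\dots,k$ is the standard treatment of bounded ambiguity~\cite{sh85,sei90}.
The description of non-negative idempotent matrices is a special case of a
theorem of Flor~\cite{flo69}, and it is familiar in the theory of unambiguous
monoids of relations~\cite{bpr10}.
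Complete sequences are modelled on the theory of Clifford, Munn and
Ponizovski\u{\i}, in which each simple module of a finite semigroup has an apex,
a least $\mathcal{J}$-class that does not annihilate it~\cite{ste16}.
We prove directly the facts that we need from these sources.

\section{Path matrices}
\label{sec-matrices}

We put the acceptance condition on transitions.
A condition on states is the special case where safety of a transition depends
only on its target.

\begin{definition}
  A co-B\"uchi automaton $\aut$ over a finite alphabet $\Sigma$ consists of a
  finite set $Q$ of states, a set of initial states, a set of transitions in
  $Q\times\Sigma\times Q$, and a subset of transitions called \emph{safe}.
  A path is safe if all its transitions are.
  A run is an infinite path from an initial state, and it is accepting if all
  but finitely many of its transitions are safe.
  The language $L(\aut)$ is the set of labels of accepting runs.
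  The automaton is \emph{$k$-ambiguous} if every infinite word has at most $k$
  accepting runs, and \emph{unambiguous} if it is $1$-ambiguous.
\end{definition}

Until the end of section~\ref{sec-algorithm}, we fix $k\ge1$ and a
$k$-ambiguous co-B\"uchi automaton $\aut$ with $n$ states.
We assume that every state lies on an accepting run, since the other states can
be removed in polynomial time.
We also assume $n\ge1$, as inclusion in the empty language is an emptiness
test.

\begin{definition}
  For a finite word $w$, let $T(w)$ be the $Q\times Q$ matrix whose entry
  $(p,q)$ is the number of paths from $p$ to $q$ labelled by $w$.
  Let $S(w)$ count the safe paths in the same way, and let
  $\mu(w)=T(w)\oplus S(w)$ be the block diagonal matrix of size $2n$ that they
  form.
  A non-empty word $e$ is \emph{idempotent} if $\mu(e)^2=\mu(e)$.
  We set $w^\circ=w^m$, where $m=(8n^2)!$.
\end{definition}

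The maps $T$, $S$ and $\mu$ send concatenation to matrix product.

\begin{proposition}\label{prop-bounded}
  For every word $w$, the entries of $\mu(w)$ are at most $k$.
  If $w$ is non-empty, then $w^\circ$ is idempotent.
\end{proposition}
\begin{proof}
  Fix a path from an initial state to $p$, and an infinite path from $q$ that
  is eventually safe.
  Inserting between them the paths from $p$ to $q$ labelled by $w$ gives
  distinct accepting runs on one word, so there are at most $k$ such paths.

  Hence $\mu(w)$ has finitely many powers, and its minimal polynomial is the
  product of a monomial $t^a$ and of distinct cyclotomic polynomials.
  Its degree is at most $2n$.
  So $a\le2n$, and the order $o$ of each cyclotomic factor satisfies
  $o\le2\varphi(o)^2\le8n^2$, where $\varphi$ is Euler's function.
  The minimal polynomial therefore divides $t^m(t^m-1)$.
\end{proof}

When a word is placed between two copies of an idempotent, it either permutes
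the loops of that idempotent or destroys some of them.
It will be important that the first case is defined by affine equations.

\begin{definition}
  Let $e$ be an idempotent word.
  A word $w$ \emph{preserves} $e$ if $\mu(ewe)^l=\mu(e)$ for some $l\ge1$.
\end{definition}

\begin{proposition}\label{prop-preserve}
  Let $e$ be idempotent, and let $\Lambda$ be the set of indices of the non-zero
  diagonal entries of $\mu(e)$.
  A word $w$ preserves $e$ if and only if all row sums and all column sums of
  the $\Lambda\times\Lambda$ submatrix of $\mu(ewe)$ are equal to $1$.
  If $w$ does not preserve $e$, then $\tr\mu((ewe)^\circ)<\tr\mu(e)$.
\end{proposition}
\begin{proof}
  Write $P=\mu(e)$.
  Since $P=P^2$ has non-negative integer entries, we have $P_{qq}\ge P_{qq}^2$,
  so $P_{qq}=1$ for $q\in\Lambda$.
  For distinct $q,r\in\Lambda$ we have
  $P_{qr}\ge P_{qq}P_{qr}+P_{qr}P_{rr}=2P_{qr}$, so $P_{qr}=0$.
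  Thus the submatrix $P_{\Lambda\Lambda}$ is the identity.

  Let $U$ consist of the columns of $P$ indexed by $\Lambda$, and $V$ of the
  rows indexed by $\Lambda$.
  Then $PU=U$, $VP=V$ and $VU=(P^2)_{\Lambda\Lambda}=I$.
  It follows that $P-UV$ is idempotent, and its trace is
  $\tr P-|\Lambda|=0$.
  Hence $P=UV$.

  Now let $X=\mu(ewe)$ and $Y=X_{\Lambda\Lambda}$.
  From $X=PXP$ we get $Y=VXU$ and $X=UYV$, hence $X^l=UY^lV$ for all $l\ge1$.
  So $w$ preserves $e$ if and only if some positive power of $Y$ is the
  identity.
  If all row and column sums of $Y$ are $1$, then $Y$ is a permutation matrix
  and has this property.
  Conversely, if $Y^l=I$ then $Y$ has an inverse $Y'$ with non-negative integer
  entries.
  Every row and column sum of $Y$ and of $Y'$ is at least $1$, so the equations
  $YY'=Y'Y=I$ force those of $Y$ to be exactly $1$.

  Finally, $P'=\mu((ewe)^\circ)$ is an idempotent with $PP'=P'P=P'$.
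  If $w$ does not preserve $e$, then $P-P'$ is a non-zero idempotent, so its
  trace is positive.
\end{proof}

\section{Linear tests for rejection}
\label{sec-tests}

We now consider words $xy^\omega$ with $y$ idempotent.
The set of prefixes $x$ for which such a word is rejected may need an
exponentially large deterministic automaton, but it is the support of a linear
function in polynomial dimension.

\subsection{Scores}

\begin{definition}
  Let $\iota$ be the indicator row vector of the initial states.
  For an idempotent word $y$, let $d(y)$ be the column vector of the diagonal
  entries of $S(y)$, and let $v(y)=T(y)d(y)$.
  The \emph{score} of a word $x$ against $y$ is
  $\score{x}{y}=\iota\,T(x)\,v(y)$.
\end{definition}

\begin{proposition}\label{prop-score}
  The score $\score{x}{y}$ belongs to $\{0,\dots,k\}$, and it is non-zero if
  and only if $xy^\omega\in L(\aut)$.
\end{proposition}
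\begin{proof}
  The score counts the pairs made of a path labelled by $xy$ from an initial
  state to some state $r$, and a safe loop at $r$ labelled by $y$.
  Repeating the loop gives an accepting run on $xy^\omega$, and the pair can be
  read back from this run.
  So the score is at most $k$, and it is zero if the word is rejected.

  Conversely, an accepting run on $xy^\omega$ is in the same state $r$ after
  $xy^i$ and after $xy^j$, for some $1\le i<j$ such that all transitions after
  $xy^i$ are safe.
  As $T(y^i)=T(y)$ and $S(y^{j-i})=S(y)$, there is a pair as above.
\end{proof}

Rejection is thus detected by the product $\prod_{j=1}^k(j-\score{x}{y})$,
which becomes linear in a tensor power.

\begin{definition}
  We set
  \[
    \rho(w)=(T(w)\oplus1)^{\otimes k},\qquad
    \alpha=(\iota,1)^{\otimes k},\qquad
    \delta(y)=\bigotimes_{j=1}^k\begin{pmatrix}-v(y)\\ j\end{pmatrix},
  \]
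  where $w$ is any word and $y$ is an idempotent word.
\end{definition}

The map $\rho$ is a morphism into integer matrices of size $(n+1)^k$, and
$\rho(w)$ depends only on $\mu(w)$.
In particular $\rho(y)$ is an idempotent matrix when $y$ is an idempotent word.

\begin{proposition}\label{prop-reject}
  Let $y$ be idempotent.
  Then $\rho(y)\delta(y)=\delta(y)$, and for every word $x$,
  \[
    xy^\omega\notin L(\aut)\iff\alpha\,\rho(x)\,\delta(y)\ne0 .
  \]
\end{proposition}
\begin{proof}
  The first claim follows from $T(y)v(y)=v(y)$.
  The second follows from proposition~\ref{prop-score}, because
  $\alpha\rho(x)\delta(y)=\prod_{j=1}^k(j-\score{x}{y})$.
\end{proof}

\subsection{Changing the period}

Suppose that the idempotent $y$ occurs in a word that preserves $e$.
Then every safe loop on $e$ has a counterpart that reads a high power of $y$,
and a run may leave that counterpart and read $y$ forever.

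\begin{proposition}\label{prop-transfer}
  Let $e$ and $y$ be idempotent words, and let $b,t$ be words such that $byt$
  preserves $e$.
  For every word $x$, if $xe^\omega\in L(\aut)$ then $xeby^\omega\in L(\aut)$.
\end{proposition}
\begin{proof}
  Since $\score{x}{e}\ne0$, there is a state $r$ that is reached from an
  initial state by $xe$ and satisfies $S(e)_{rr}>0$.
  For some $l\ge1$ we have
  \[
    S(e)=S\bigl((ebyte)^l\bigr)=S\bigl((eby^nte)^l\bigr),
  \]
  so there is a safe path from $r$ labelled by $eby^n$.
  Among the $n+1$ states that it reaches after $eb,eby,\dots,eby^n$, two are
  equal.
  This gives a state $q$, reached from an initial state by $xeeby^i$ for some
  $i\ge0$, with a safe loop labelled by a positive power of $y$.
  Since $T(ee)=T(e)$, the state $q$ is also reached by $xeby^i$.
  Repeating the loop yields an accepting run on $xeby^\omega$.
\end{proof}

This is where the co-B\"uchi condition is essential: a part of a safe path is
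safe.
The corresponding statement is false for the B\"uchi condition.
In the one-state automaton for the words with infinitely many $a$, reading
$aba$ has the same effect as reading $a$, but $a^\omega$ is accepted and
$ab^\omega$ is not.

\section{Complete sequences of periods}
\label{sec-complete}

In this section, $Y$ is a non-empty set of non-empty words that is closed under
concatenation.
Its elements are the periods that the left-hand side of the inclusion allows.
Let $\alg$ be the span of $\rho(Y)$ over $\Rat$.
It is an algebra, possibly without unit, of dimension at most $(n+1)^{2k}$.

\begin{definition}
  Let $e_1,\dots,e_s$ be idempotent words in $Y$.
  For $0\le i\le s$, let $\idl_i$ be the span of the matrices $\rho(ae_jb)$
  with $a,b\in Y$ and $j\le i$.
  For $G\in\alg$, let $\tau_i(G)$ be the trace of left multiplication by $G$ on
  the quotient $\alg/\idl_i$.
\end{definition}

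Each $\idl_i$ is a two-sided ideal of $\alg$.
We have $\idl_0=0$, and $\rho(e_i)=\rho(e_ie_ie_i)\in\idl_i$ for $i\ge1$.
The form $\tau_i$ is linear and satisfies $\tau_i(GH)=\tau_i(HG)$.
It also recognizes nilpotent elements of the quotient:

\begin{proposition}\label{prop-nil}
  An element $G\in\alg$ has a positive power in $\idl_i$ if and only if
  $\tau_i(G^l)=0$ for all $l\ge1$.
\end{proposition}
\begin{proof}
  Over $\Rat$, the vanishing of these traces means that left multiplication by
  $G$ is nilpotent on $\alg/\idl_i$.
  This holds if $G^l\in\idl_i$.
  Conversely, if the $l$-th power of this operator is zero, then
  $G^l\cdot G\in\idl_i$.
\end{proof}

\begin{definition}\label{def-complete}
  The sequence $e_1,\dots,e_s$ is \emph{complete} for $Y$ if
  \begin{itemize}
  \item[(a)] for $1\le i\le s$, every $w\in Y$ with
    $\tau_{i-1}(\rho(e_iwe_i))\ne0$ preserves $e_i$;
  \item[(b)] the form $\tau_s$ is zero.
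  \end{itemize}
\end{definition}

The first condition says that one cannot destroy a loop of $e_i$ and remain
visible to $\tau_{i-1}$.
The second says that nothing is visible at the end.
Most idempotents of $Y$ will be unrelated to the $e_i$ as elements of a
semigroup, and are only reached as linear combinations.
The next theorem shows that they can nevertheless be ignored.

\begin{theorem}\label{thm-periods}
  Let $e_1,\dots,e_s$ be complete for $Y$, and let $X$ be a set of words such
  that $XY\subseteq X$.
  If $xy^\omega\notin L(\aut)$ for some $x\in X$ and $y\in Y$, then
  $x'e_i^\omega\notin L(\aut)$ for some $x'\in X$ and some $i$.
\end{theorem}
\begin{proof}
  Replacing $y$ by $y^\circ$, we may assume that $y$ is idempotent.
  Write $\delta=\delta(y)$, and let $Z$ be the space of column vectors $u$ such
  that $\alpha\rho(x')u=0$ for all $x'\in X$.
  Since $XY\subseteq X$, this space is stable under left multiplication by
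  $\alg$.
  So are the spaces
  \[
    K_i=Z+\idl_i\,\delta\qquad(0\le i\le s).
  \]
  By proposition~\ref{prop-reject} we have $\delta\notin Z=K_0$.
  By condition~(b) and proposition~\ref{prop-nil}, the idempotent $\rho(y)$
  belongs to $\idl_s$, so $\delta=\rho(y)\delta\in K_s$.
  Let $i\ge1$ be the least index such that $\delta\in K_i$, and write $e=e_i$
  and $K=K_{i-1}$.

  By the definition of $\idl_i$, there are finitely many $\lambda_h\in\Rat$ and
  $a_h,b_h\in Y$ such that
  \[
    \delta\equiv\sum_h\lambda_h\,\rho(a_heb_h)\,\delta\pmod K .
  \]
  A term with $\rho(eb_h)\delta\in Z$ lies in $Z\subseteq K$ and can be
  deleted.
  We may therefore assume that
  \begin{equation}\label{eq-visible}
    \rho(eb_h)\,\delta\notin Z\quad\text{for every }h.
  \end{equation}
  Set $G=\sum_h\lambda_h\,\rho(a_heb_hy)$.
  As $\rho(y)\delta=\delta$, we have $G\delta\equiv\delta$ modulo $K$, and as
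  $K$ is stable, $G^l\delta\equiv\delta$ for all $l\ge1$.
  Since $\delta\notin K$ and $\idl_{i-1}\delta\subseteq K$, no positive power
  of $G$ belongs to $\idl_{i-1}$.

  By proposition~\ref{prop-nil}, we have $\tau_{i-1}(G^l)\ne0$ for some
  $l\ge1$.
  Expanding this power, we find indices $h_1,\dots,h_l$ such that
  \[
    \tau_{i-1}\bigl(\rho(a_{h_1}eb_{h_1}y\cdots a_{h_l}eb_{h_l}y)\bigr)\ne0 .
  \]
  Write $b=b_{h_1}$ and
  $t=(a_{h_2}eb_{h_2}y)\cdots(a_{h_l}eb_{h_l}y)\,a_{h_1}$.
  Moving the first factor to the end gives $\tau_{i-1}(\rho(ebyt))\ne0$.
  Writing $\rho(e)=\rho(e)^2$ and moving one copy to the end then gives
  $\tau_{i-1}(\rho(ebyte))\ne0$.
  The word $byt$ is in $Y$, so it preserves $e$ by condition~(a).

  By~\eqref{eq-visible}, there is $x'\in X$ with $\alpha\rho(x'eb)\delta\ne0$.
  Proposition~\ref{prop-reject} says that $x'eby^\omega$ is rejected, and
  proposition~\ref{prop-transfer} then shows that $x'e^\omega$ is rejected.
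\end{proof}

\section{The algorithm}
\label{sec-algorithm}

The words that we build can be exponentially long.
Each is stored as a node of a straight-line program, that is as the empty word,
a letter, or the concatenation of two earlier words.
With each word $w$ we store $\mu(w)$, from which $\rho(w)$ is obtained.
By proposition~\ref{prop-bounded} these matrices have small entries however
long the word is.
In this section, ``polynomial'' means polynomial in the size of the input and
in $(n+1)^k$.

\subsection{Spanning sets}

\begin{definition}
  Let $\theta(w)=\rho(w)\otimes(\mu(w)\oplus1)$.
  A \emph{spanning set} of a language $L$ of finite words is a finite subset
  $W\subseteq L$ such that $\theta(W)$ and $\theta(L)$ have the same span.
\end{definition}

The map $\theta$ is a morphism into matrices of size $D=(n+1)^k(2n+1)$, with
integer entries between $0$ and $k^{k+1}$.
If $f$ is a linear form and $g$ is an affine form, then
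$f(\rho(w))\,g(\mu(w))$ is a linear function of $\theta(w)$.
So a function of this shape vanishes on $L$ as soon as it vanishes on a
spanning set of $L$.
Taking $g=1$, we see that $\rho(W)$ and $\rho(L)$ have the same span.

\begin{proposition}\label{prop-span}
  Given a context-free grammar, a spanning set of its language can be computed
  in polynomial time.
\end{proposition}
\begin{proof}
  Split the rules so that each right-hand side is a letter or a sequence of at
  most two nonterminals.
  For each nonterminal, we maintain a list of words that it derives, whose
  images under $\theta$ are linearly independent.
  The lists are initially empty.
  Suppose that applying a rule to words from the current lists produces a word
  whose image is outside the span of the list for the left-hand side.
  We then add this word to that list, and we repeat as long as possible.

  Each list receives at most $D^2$ words, and each addition is found by
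  polynomially many rank computations on matrices with small entries.
  When the process stops, induction on derivation trees and bilinearity of the
  matrix product show that each list is a spanning set for its nonterminal.
\end{proof}

\subsection{Finding the periods}

\begin{proposition}\label{prop-compute}
  Let $Y$ be as in section~\ref{sec-complete}.
  Given a spanning set $W$ of $Y$, a complete sequence for $Y$ of length at
  most $(n+1)^{2k}$ can be computed in polynomial time.
\end{proposition}
\begin{proof}
  Suppose that $e_1,\dots,e_{i-1}$ have been found, and write $\tau$ for
  $\tau_{i-1}$.
  The algebra $\alg$ is spanned by $\rho(W)$, and $\idl_{i-1}$ is spanned by
  the matrices $\rho(ae_jb)$ with $a,b\in W$ and $j<i$.
  Hence $\tau$ can be computed by linear algebra.
  We proceed as follows.
  \begin{enumerate}
  \item If $\tau(\rho(w))=0$ for all $w\in W$, stop.
    Otherwise choose $w\in W$ with $\tau(\rho(w))\ne0$ and set $e=w^\circ$.
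  \item While some $w\in W$ does not preserve $e$ and satisfies
    $\tau(\rho(ewe))\ne0$, replace $e$ by $(ewe)^\circ$.
  \item Set $e_i=e$.
  \end{enumerate}

  By proposition~\ref{prop-preserve}, preservation is easy to test and each
  replacement in step~2 decreases the integer $\tr\mu(e)$.
  This integer lies between $0$ and $2n$, so there are at most $2n$
  replacements.
  Each power $u^\circ$ takes $O(n^2\log(2n))$ concatenations by repeated
  squaring.

  At any time we have $e=u^\circ$ for some $u\in Y$ with $\tau(\rho(u))\ne0$.
  By proposition~\ref{prop-nil}, no positive power of $\rho(u)$ is in
  $\idl_{i-1}$.
  Thus $\rho(e_i)\in\idl_i\setminus\idl_{i-1}$, and the procedure stops after
  at most $\dim\alg$ rounds.
  Condition~(b) of definition~\ref{def-complete} holds when it stops.

  It remains to check condition~(a), which step~2 only ensures for $w\in W$.
  Let $g(w)$ be one of the row or column sums in
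  proposition~\ref{prop-preserve} for $e=e_i$, minus $1$.
  It is an affine function of $\mu(w)$, while $\tau(\rho(ewe))$ is a linear
  function of $\rho(w)\in\alg$.
  The product $\tau(\rho(ewe))\,g(w)$ vanishes on $W$ at the end of step~2, so
  it vanishes on $Y$.
  If $w\in Y$ and $\tau(\rho(ewe))\ne0$, then all the $g(w)$ are zero, which
  means that $w$ preserves $e$.
\end{proof}

\subsection{Deciding inclusion}

We take the left-hand side in a form that covers both finite automata and
pushdown automata.

\begin{definition}
  A \emph{presentation} of a language $L\subseteq\Sigma^\omega$ is a finite
  list of pairs of context-free grammars, generating languages
  $X_j\subseteq\Sigma^*$ and $Y_j\subseteq\Sigma^+$ such that
  $L=\bigcup_jX_jY_j^\omega$.
\end{definition}

\begin{theorem}\label{thm-main}
  Given an integer $k$, a $k$-ambiguous co-B\"uchi automaton $\aut$ and a
  presentation $\mathcal{P}$ of a language $L$, one can decide whether
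  $L\subseteq L(\aut)$ in deterministic time
  $(|\mathcal{P}|\cdot|\aut|^k)^{O(1)}$.
  If the inclusion fails, the algorithm returns straight-line programs for
  words $x$ and $e$ such that $xe^\omega\in L\setminus L(\aut)$.
\end{theorem}
\begin{proof}
  We treat each pair of the presentation separately, ignoring those in which a
  language is empty.
  Let $X=X_jY_j^*$ and $Y=Y_j^+$.
  Then $XY\subseteq X$, the set $Y$ is closed under concatenation, and
  $XY^\omega=X_jY_j^\omega$.
  By propositions \ref{prop-span} and~\ref{prop-compute}, we compute a spanning
  set $W'$ of $X$ and a complete sequence $e_1,\dots,e_s$ for $Y$.
  We then compute the scores $\score{x}{e_i}$ for all $x\in W'$ and all $i$.
  If one of them is zero, then $xe_i^\omega$ is a counterexample.

  Suppose that none is zero.
  For each $i$, the function $x\mapsto\alpha\rho(x)\delta(e_i)$ vanishes on
  $W'$, hence on $X$.
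  So $xe_i^\omega\in L(\aut)$ for all $x\in X$ and all $i$.
  By theorem~\ref{thm-periods}, $xy^\omega\in L(\aut)$ for all $x\in X$ and
  $y\in Y$.

  Consider now an arbitrary word $x_0y_1y_2\cdots$ with $x_0\in X$ and all
  $y_i\in Y$.
  Colour each pair $i<i'$ by $\mu(y_{i+1}\cdots y_{i'})$.
  There are finitely many colours, so by Ramsey's theorem the word can be
  written $xz_1z_2\cdots$, where $x\in X$ and the $z_i\in Y$ all have the same
  image under $\mu$.
  Take an accepting run on $xz_1^\omega$.
  Replace its path on the $i$-th copy of $z_1$ by a path on $z_i$ with the same
  endpoints, choosing a safe path whenever the original one is safe.
  This is possible because $\mu(z_i)=\mu(z_1)$, and the result is an accepting
  run on $xz_1z_2\cdots$.
  Hence $XY^\omega\subseteq L(\aut)$.
\end{proof}

\section{Classes of automata and lower bounds}
\label{sec-classes}

A B\"uchi automaton is \emph{weak} if each strongly connected component consists
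only of accepting states or only of non-accepting states.
Since every run ends up in one component, a weak automaton has the same
accepting runs as the co-B\"uchi automaton whose safe transitions are those
that enter accepting states.
Safety and reachability automata are weak, and an automaton on finite words
becomes a weak automaton by appending $\#^\omega$ to its inputs, for a new
letter $\#$.

\begin{corollary}
  For each fixed $k$, the following problems are in $\mathrm{P}$:
  \begin{itemize}
  \item universality, inclusion and equivalence for $k$-ambiguous co-B\"uchi
    automata, and for $k$-ambiguous weak automata;
  \item inclusion of the language of a nondeterministic B\"uchi automaton, or of
    a B\"uchi pushdown automaton, in the language of such an automaton.
  \end{itemize}
\end{corollary}
\begin{proof}
  We only need presentations of polynomial size.
  For $\Sigma^\omega$, take $X=\{\varepsilon\}$ and $Y=\Sigma$.
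  For a finite automaton and a state $p$, let $X_p$ be the set of words leading
  from an initial state to $p$.
  Let $Y_p$ be the set of labels of the non-empty loops at $p$ that visit an
  accepting state, in the B\"uchi case, or that are safe, in the co-B\"uchi
  case.

  For a pushdown automaton we use the standard
  decomposition~\cite{cg77,bem97}.
  Call the pair of the control state and the top stack symbol the head of a
  configuration.
  For a head $h=(p,\gamma)$, let $X_h$ be the set of words leading from the
  initial configuration to a configuration with head $h$.
  Let $Y_h$ be the set of non-empty words that lead, through an accepting
  state, from state $p$ with stack $\gamma$ to a configuration with head $h$.
  These languages have pushdown automata, hence grammars, that can be built in
  polynomial time, and all words in $X_hY_h^\omega$ are accepted.
  Conversely, an accepting run has infinitely many moments after which the
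  stack never gets lower, and infinitely many of them have the same head $h$.
  Cutting the run at sufficiently distant such moments shows that its label is
  in $X_hY_h^\omega$.
\end{proof}

Our two lower bounds assume the exponential time hypothesis.
By the sparsification lemma~\cite{ipz01}, it gives a constant $c>0$ such that
satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time
$O(2^{cM})$.
Given such a formula with $N\le3M$ variables, and an integer $K\ge1$, split the
clauses into $K$ groups of at most $\lceil M/K\rceil$ clauses.
Let $\mathcal{D}_j$ be a complete deterministic automaton over $\{0,1\}$ that
accepts the assignments of length $N$ satisfying the $j$-th group.
It only has to remember its position and the clauses already satisfied, so
$(N+2)2^{\lceil M/K\rceil}$ states suffice.

The first bound is the usual one for unions of deterministic automata.
It shows that the exponent in theorem~\ref{thm-main} has the right order.

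\begin{proposition}
  Under the exponential time hypothesis, for every $k\ge1$, universality of
  $k$-ambiguous weak automata of size $s$ cannot be decided in time
  $O(s^{ck/2})$.
\end{proposition}
\begin{proof}
  Take $K=k$.
  Adding two sinks to $\mathcal{D}_j$ gives a deterministic weak automaton for
  the infinite words whose prefix of length $N$ is rejected by $\mathcal{D}_j$.
  The disjoint union of these automata is $k$-ambiguous, and it is universal if
  and only if the formula is unsatisfiable.
  Its size is $M^{O(1)}2^{M/k}$, so the stated running time would decide
  satisfiability in time $M^{O(1)}2^{cM/2}$ for this fixed $k$.
\end{proof}

The second bound concerns the method.
On finite words, one can decide in polynomial time whether two arbitrary
automata have the same number of accepting runs on every
word~\cite{sch61,tze92}, and inclusion for bounded ambiguity reduces to this
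problem.
There is no such general algorithm to appeal to on infinite words.

\begin{proposition}
  Under the exponential time hypothesis, one cannot decide in time
  $s^{o(\log s)}$ whether two co-B\"uchi automata of total size $s$ have the
  same number of accepting runs on every word, even if both are disjoint unions
  of deterministic automata.
\end{proposition}
\begin{proof}
  Take $K=\lceil\sqrt M\,\rceil$.
  A word over $\{0,1,\#\}$ is cut by the letter $\#$ into blocks, where we only
  count the blocks that are terminated by a $\#$.
  Let $f_j$ be $1$ if $\mathcal{D}_j$ rejects infinitely many blocks of the
  word, and $0$ otherwise.

  For each non-empty $P\subseteq\{1,\dots,K\}$, we define a deterministic
  co-B\"uchi automaton $\mathcal{R}_P$.
  It holds an index $j\in P$ and runs $\mathcal{D}_j$ on the current block.
  If the block is accepted, it keeps $j$ for the next block.
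  Otherwise it moves to the next index of $P$ in cyclic order, and these moves
  are its only unsafe transitions.
  It makes infinitely many such moves exactly when $f_j=1$ for all $j\in P$, so
  its number of accepting runs is $1-\prod_{j\in P}f_j$.
  By inclusion and exclusion,
  \[
    \sum_{P\ne\emptyset}(-1)^{|P|+1}\Bigl(1-\prod_{j\in P}f_j\Bigr)
    =\prod_{j=1}^K(1-f_j).
  \]
  Let the first automaton be the disjoint union of the $\mathcal{R}_P$ with
  $|P|$ odd.
  Let the second be the disjoint union of those with $|P|$ even and of the
  one-state automaton for the words with finitely many $\#$.
  Their numbers of accepting runs differ exactly on the words that have
  infinitely many blocks, all but finitely many of which are accepted by every
  $\mathcal{D}_j$.
  Such a word exists if and only if the formula is satisfiable.
  The total size is $s=2^{O(\sqrt M)}$, so time $s^{o(\log s)}$ would be time
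  $2^{o(M)}$.
\end{proof}

\end{document}
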